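\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\renewcommand{\a}{\mathfrak a}
\renewcommand{\b}{\mathfrak b}
\renewcommand{\c}{\mathfrak c}
\renewcommand{\d}{\mathfrak d}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\sfk}{\mathsf k}
\newcommand{\sfK}{\mathsf K}
\newcommand{\ten}{\otimes}
\newcommand{\fml}{[\![\hbar]\!]}
\newcommand{\eps}{\varepsilon}
\newcommand{\Uh}{U_\hbar}
\newcommand{\F}{\widetilde F}
\newcommand{\DY}{\mathsf{DY}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\Mv}{M_+^\vee}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\Res}{Res}
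\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}

\title[$2$--functoriality of Etingof--Kazhdan quantisation]
{A short proof of the $2$--functoriality of Etingof--Kazhdan quantisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Etingof and Kazhdan attach to a Lie bialgebra $\b$ a quantum group $\Uh\b$,
together with a tensor equivalence between Drinfeld--Yetter modules over $\b$
and admissible Drinfeld--Yetter modules over $\Uh\b$. Appel and Toledano Laredo
proved that this equivalence is $2$--functorial with respect to split
embeddings. We give a short proof of their theorem. The isomorphism between
classical and quantum restriction is a composition of three maps, two of which
come from a coinduced module, while the third is the inverse of the
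Etingof--Kazhdan twist. The remaining structure is obtained by transport, and
is given by closed formulae in the associator.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Fix a field $\sfk$ of characteristic zero and a Lie associator $\Phi$ over it,
and set $\sfK=\sfk\fml$. The construction of Etingof and Kazhdan turns a Lie
bialgebra $\b$ into a quantised enveloping algebra $\Uh\b$, and a morphism $f$
of Lie bialgebras into a morphism $f_\hbar$ of Hopf algebras \cite{EK1,EK2}.
It also quantises representations, by means of a braided tensor equivalence
\[\F_\b:\DY_\b^\Phi\longrightarrow\DY^\adm_{\Uh\b}\]
from Drinfeld--Yetter modules over $\b$, with associativity constraints
given by $\Phi$, to admissible Drinfeld--Yetter modules over $\Uh\b$ \cite{EK6}.

Appel and Toledano Laredo showed that these equivalences are compatible with
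restriction \cite{ATL}. They used this in \cite{ATL2} to transfer the braided
Coxeter structure of a quantum Kac--Moody algebra to the underlying Lie algebra.
The purpose of this paper is to give a short proof of their result, for Lie
bialgebras of arbitrary dimension.

\subsection{}\label{ss:split}

A \emph{split embedding} $\a\into\b$ is a pair of Lie bialgebra morphisms
$i:\a\to\b$ and $p:\b\to\a$ with $p\circ i=\id$. These are the arrows of a
category $\mathsf{sLBA}(\sfk)$. Each of them defines a restriction functor
\[\Res_{\a,\b}:\DY_\b^\Phi\to\DY_\a^\Phi,\qquad
(V,\pi,\pi^*)\mapsto\big(V,\pi\circ(i\ten\id),(p\ten\id)\circ\pi^*\big),\]
where $\pi$ and $\pi^*$ are the action and the coaction. The same formula,
applied to $(i_\hbar,p_\hbar)$, defines a functor
$\Res^\hbar_{\a,\b}:\DY^\adm_{\Uh\b}\to\DY^\adm_{\Uh\a}$.

The functors $\Res^\hbar_{\a,\b}$ are strict tensor functors, and compose
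strictly. Thus $\b\mapsto\DY^\adm_{\Uh\b}$ is a contravariant functor
$\DY^\adm\circ Q^\Phi$ from $\mathsf{sLBA}(\sfk)$ to the $2$--category
$\mathsf{Cat}^\ten_\sfK$ of $\sfK$--linear tensor categories. Here $Q^\Phi$
denotes the quantisation functor.

\subsection{}\label{th:A}

On the classical side, the associativity constraints of $\DY_\a^\Phi$ and
$\DY_\b^\Phi$ differ, so the identity is no longer a tensor structure on
$\Res_{\a,\b}$. The first half of the result of \cite{ATL} provides a
substitute.

\begin{theorem}[{\cite[\S1.6]{ATL}}]
The assignment $\b\mapsto\DY_\b^\Phi$ extends to a contravariant (pseudo)
$2$--functor $\DY^\Phi:\mathsf{sLBA}(\sfk)\to\mathsf{Cat}^\ten_\sfK$.
That is, there exist
\begin{itemize}
\item a tensor structure $J_{\a,\b}$ on $\Res_{\a,\b}$, for each split
embedding $\a\into\b$,
\item an isomorphism of tensor functors
\[u_{\a,\b,\c}:(\Res_{\a,\b},J_{\a,\b})\circ(\Res_{\b,\c},J_{\b,\c})
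\longrightarrow(\Res_{\a,\c},J_{\a,\c}),\]
for each chain $\a\into\b\into\c$,
\end{itemize}
which are trivial on identity arrows, and such that every chain
$\a\into\b\into\c\into\d$ satisfies
\begin{equation}\label{eq:cocycle}
u_{\a,\b,\d}\circ u_{\b,\c,\d}=u_{\a,\c,\d}\circ u_{\a,\b,\c}.
\end{equation}
\end{theorem}

\subsection{}\label{th:B}

The second half compares this $2$--functor with its quantum counterpart.

\begin{theorem}[{\cite[\S1.7]{ATL}}]
The equivalences $\F_\b$ are the components of an isomorphism between the
$2$--functors $\DY^\Phi$ and $\DY^\adm\circ Q^\Phi$. That is, each split
embedding $\a\into\b$ gives rise to an isomorphism of tensor functors
\[v_{\a,\b}:\F_\a\circ(\Res_{\a,\b},J_{\a,\b})\longrightarrow
(\Res^\hbar_{\a,\b},\id)\circ\F_\b,\]
which is trivial on identity arrows, and every chain $\a\into\b\into\c$
satisfies
\begin{equation}\label{eq:prism}
v_{\a,\c}\circ\F_\a(u_{\a,\b,\c})=v_{\b,\c}\circ v_{\a,\b}
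\end{equation}
as maps $\F_\a\Res_{\a,\b}\Res_{\b,\c}\to\Res^\hbar_{\a,\c}\F_\c$.
\end{theorem}

\subsection{}

The proof in \cite{ATL} starts by building $J_{\a,\b}$ out of two relative
Verma modules. It then defines quantum analogues of these modules, using Radford
biproducts, and identifies them with the quantisations of the classical ones,
using a coloured PROP. The isomorphism $v_{\a,\b}$ comes last.
A simpler tensor structure is derived in \cite[\S8.2]{ATL} from \v Severa's
method \cite{Sev}, but it is pointed out there that the comparison with quantum
restriction still requires the same identifications. We are not aware of any
other proof.

\subsection{}

We proceed in the opposite order, and construct $v_{\a,\b}$ first, as an
isomorphism of plain functors.

Given a morphism of Lie bialgebras $f:\a\to\b$, call a map from a module over
$\a$ to one over $\b$ an \emph{$f$--morphism} if it is compatible, through $f$,
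with actions and coactions. The Etingof--Kazhdan formulae show at once that
quantisation takes $f$--morphisms to $f_\hbar$--morphisms. The identity map
between $\Res_{\a,\b}V$ and $V$ is in general neither an $i$--morphism nor a
$p$--morphism, so this does not apply directly. However, the identity
\emph{factors} as
\[\Res_{\a,\b}V\xrightarrow{\ \eta\ }C\ten V\xrightarrow{\ \eps\ten\id\ }V,\]
where $C$ is a coinduced module, $\eta$ is an $i$--morphism and
$\eps:C\to\sfK$ is a $p$--morphism. We quantise $\eta$ and $\eps$ separately,
and join them by the tensor structure $J^\b$ of $\F_\b$. The result is
\[v_{\a,\b}=(\eps\ten\id)\circ(J^\b_{C,V})^{-1}\circ\eta.\]
This map is invertible because it is the identity modulo $\hbar$. Both theorems
then follow by transport of structure. No quantum Verma modules, bimodules,
biproducts or PROPs are needed.

\subsection{}

Several ingredients are borrowed. The naturality of the quantisation formulae
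goes back to \cite[\S1.4]{EK2}. The idea of applying it to $i$ and $p$ in order
to produce quantum intertwiners is used in \cite[\S\S7.8--7.10]{ATL} for the
relative Verma modules, and $u_{\a,\b,\c}$ is obtained there by transport, as it
is here. The module $C$ is the dual of a parabolic Verma module, and the use of
such modules to describe restriction appears in \cite[Example 3]{Sev} and
\cite[\S\S3, 8.2]{ATL}. What is new is to quantise the above factorisation,
for an arbitrary $V$.

From outside the paper we use only the Etingof--Kazhdan construction for a
\emph{single} Lie bialgebra (Theorem \ref{ss:EK}), which is already presupposed
by the statement of Theorem \ref{th:B}.

\subsection{Outline of the paper}

Section \ref{s:EK} recalls that construction. Section \ref{s:funct} proves that
it preserves $f$--morphisms. Section \ref{s:res} constructs $v_{\a,\b}$ and
proves Theorems \ref{th:A} and \ref{th:B}. Section \ref{s:formulae} is a
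complement, on which the proof does not depend. It expresses $J_{\a,\b}$ and
$u_{\a,\b,\c}$ in terms of $\Phi$ and classical modules alone.

\section{Etingof--Kazhdan quantisation}\label{s:EK}

\subsection{Conventions}

We work in the topological setting of \cite[Part II]{EK1} and \cite[\S2]{ATL}.
Vector spaces carry a separated and complete linear topology, Lie bialgebras are
discrete, and $\ten$ is the completed tensor product. Drinfeld--Yetter modules
are defined on topologically free $\sfK$--modules $V=V_0\fml$, where $V_0$ is
such a space, and maps between them are continuous and $\sfK$--linear. A module
$X$ defined over $\sfk$ is tacitly replaced by $X\fml$. An endomorphism of $V$
which is the identity modulo $\hbar$ is invertible, by the geometric series.

\subsection{Drinfeld--Yetter modules}\label{ss:DY}

The double of a Lie bialgebra $(\b,[\,,\,],\delta)$ is the Lie algebra
$\g_\b=\b\oplus\b^*$. Its bracket is $[\,,\,]$ on $\b$, $\delta^t$ on $\b^*$, and
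\begin{equation}\label{eq:double}
[x,y]=(y\ten\id)\delta(x)-y\circ\ad(x),\qquad x\in\b,\ y\in\b^*.
\end{equation}
A Drinfeld--Yetter module over $\b$ is a triple $(V,\pi,\pi^*)$, with
$\pi:\b\ten V\to V$ and $\pi^*:V\to\b\ten V$, such that the operators
$\pi(x\ten-)$ and $(y\ten\id)\pi^*$ define an action of $\g_\b$. On a tensor
product $V\ten W$, set
\begin{equation}\label{eq:r}
r=(\pi_V\ten\id)\circ(1\,2)\circ(\id\ten\pi_W^*)
\qquad\text{and}\qquad\Omega=r+r^{21}.
\end{equation}
These modules form a braided tensor category $\DY_\b^\Phi$, with constraints
$\Phi=\Phi(\hbar\Omega_{12},\hbar\Omega_{23})$ and
$\beta=(1\,2)\,e^{\hbar\Omega/2}$. We denote by
\[\sigma:(X\ten V)\ten(Y\ten W)\longrightarrow(X\ten Y)\ten(V\ten W)\]
the isomorphism made of associativity constraints and of $\beta_{Y,V}^{-1}$.

A Drinfeld--Yetter module over a Hopf algebra $B$ carries an action $\rho$ and
a compatible coaction $\rho^*:V\to B\ten V$ \cite[\S2.3]{EK2}. Morphisms are the
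maps commuting with both. These modules form a tensor category with trivial
associativity constraints, and braiding
\begin{equation}\label{eq:qbraid}
\beta^\hbar_{V,W}=(1\,2)\circ(\rho_V\ten\id)\circ(1\,2)\circ(\id\ten\rho_W^*).
\end{equation}
If $B$ is a quantised enveloping algebra, $\DY_B^\adm$ is the full subcategory of
modules whose coaction is trivial modulo $\hbar$ \cite[\S\S2.20--2.21]{ATL}.

\subsection{Verma modules}\label{ss:Verma}

Let $M_-=\Ind_{\b^*}^{\g_\b}\sfk$ and $M_+=\Ind_\b^{\g_\b}\sfk$, with generators
$1_-$ and $1_+$. They are free of rank one over $U\b$ and $U\b^*$ respectively.
With the discrete topology, $M_-$ is a Drinfeld--Yetter module. So is the
continuous dual $\Mv$ of $M_+$ (\cite[\S7]{EK1}, \cite[\S1.4]{EK2}), which we
now describe.

Call a linear map $\xi:M_+\to V$ \emph{regular} if there are components
$\xi_n\in\b^{\ten n}\ten V$, $n\geq0$, such that
\[\xi(y_1\cdots y_n1_+)=(y_1\ten\cdots\ten y_n\ten\id)\,\xi_n,
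\qquad y_1,\dots,y_n\in\b^*.\]
Regular maps are topologised as a subspace of $\prod_n\b^{\ten n}\ten V$. By the
PBW theorem, the symmetrisations of the $\xi_n$ can be prescribed freely, and
each $\xi_n$ is recovered from finitely many of them by means of $\delta$.
Thus $\Mv\cong\prod_nS^n\b$ is the space of regular linear forms. Likewise,
$\Mv\ten V$ is the space of regular maps $M_+\to V$, on which $\g_\b$ acts by
\[(X\xi)(z)=X\,\xi(z)-\xi(Xz).\]
We write $\eps:\Mv\to\sfK$ for evaluation at $1_+$.

For $w\in V$, let $\kappa_V(w)$ be the map $z1_+\mapsto zw$, $z\in U\b^*$. Its
components are given by the iterated coaction on $w$. It is the only
$\b^*$--invariant vector in $\Mv\ten V$ which $\eps\ten\id$ sends to $w$. Let
$\psi_w:M_-\to\Mv\ten V$ be the morphism with $\psi_w(1_-)=\kappa_V(w)$.

\subsection{Quantisation}\label{ss:EK}

The map $w\mapsto\psi_w$ identifies $V$ with the value
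$\Hom_{\g_\b}(M_-,\Mv\ten V)$ of the Etingof--Kazhdan fiber functor.
Under this identification, the twist, action and coaction of
\cite[\S\S8--9]{EK1} and \cite[\S4.1]{EK6} read
\begin{align}
J^\b_{V,W}&=(\eps\ten\eps\ten\id)\circ\sigma\circ(\kappa_V\ten\kappa_W),
\label{eq:J}\\
\rho_V(x\ten w)&=(\eps\ten\eps\ten\id)\,\Phi^{-1}\,(\id\ten\psi_w)\,
\kappa_{M_-}(x),\label{eq:rho}\\
\rho_V^*(w)&=(1\,2)\,(J^\b_{V,M_-})^{-1}\,\beta_{M_-,V}\,J^\b_{M_-,V}\,(1_-\ten w),
\label{eq:rho*}
\end{align}
where $x\in M_-$. The algebra $\Uh\b$ is $M_-\fml=U\b\fml$, with product
$\rho_{M_-}$, unit $1_-$, counit $\rho_\sfK$ and coproduct
$(J^\b_{M_-,M_-})^{-1}\Delta_0$. Here $\Delta_0$ is the coproduct of $U\b$.

\begin{theorem}[Etingof--Kazhdan]
$\Uh\b$ is a Hopf algebra quantising $\b$. The functor
$\F_\b:V\mapsto(V,\rho_V,\rho_V^*)$, which is the identity on morphisms,
together with
\[J^\b_{V,W}:\F_\b(V)\ten\F_\b(W)\longrightarrow\F_\b(V\ten W),\]
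is a braided tensor equivalence $\DY_\b^\Phi\to\DY^\adm_{\Uh\b}$.
\end{theorem}

See \cite[\S\S8--9]{EK1} and \cite[Thm.~4.1]{EK6}. That the target must be
restricted to admissible modules is a correction due to Etingof, recorded in
\cite[\S2.24]{ATL}.

In particular, $J^\b$ is natural, $J^\b_{V,\sfK}=J^\b_{\sfK,V}=\id$, and
\begin{equation}\label{eq:twist}
\Phi\,J^\b_{12,3}\,J^\b_{1,2}=J^\b_{1,23}\,J^\b_{2,3}
\end{equation}
on a triple tensor product. It is clear from \eqref{eq:J} that
$J^\b\equiv\id$ modulo $\hbar$.

\section{Quantisation of \texorpdfstring{$f$}{f}--morphisms}\label{s:funct}

In this section, $f:\a\to\b$ is an arbitrary morphism of Lie bialgebras.

\subsection{The graph of $f$}\label{ss:graph}

The double is not functorial, but $f$ defines the usual correspondence
\[\g_f=\{(x+f^ty,\ f(x)+y)\ |\ x\in\a,\ y\in\b^*\}\subset\g_\a\oplus\g_\b.\]

\begin{lemma}
$\g_f=\a\oplus\b^*$ is a Lie subalgebra, which contains $\a$ and $\b^*$ as
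subalgebras.
\end{lemma}

\begin{proof}
Since $f$ and $f^t$ preserve brackets, only the mixed bracket needs checking.
For $x\in\a$ and $y\in\b^*$, put $x'=(f^ty\ten\id)\delta(x)$ and
$y'=-y\circ\ad(f(x))$. Then \eqref{eq:double} gives $[x,f^ty]=x'+f^ty'$ and
$[f(x),y]=f(x')+y'$.
\end{proof}

\subsection{$f$--morphisms}\label{ss:fmor}

\begin{definition}
Let $V\in\DY_\a^\Phi$ and $W\in\DY_\b^\Phi$. A map $\varphi:V\to W$ is an
\emph{$f$--morphism} if
\[\varphi\circ\pi_V=\pi_W\circ(f\ten\varphi)\qquad\text{and}\qquad
(f\ten\varphi)\circ\pi_V^*=\pi_W^*\circ\varphi.\]
For a morphism of Hopf algebras $h$, we define $h$--morphisms by the same
equations, with $\rho,\rho^*$ in place of $\pi,\pi^*$.
\end{definition}

Pairing the second equation with $\b^*$ shows that $\varphi$ is an $f$--morphism
if and only if it is $\g_f$--equivariant, where $\g_f$ acts on $V$ and $W$
through its two projections. Tensor products of $f$--morphisms are
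$f$--morphisms, and so is $\id_\sfK$. The composition of an $f$--morphism and a
$g$--morphism is a $(g\circ f)$--morphism. By \eqref{eq:r}, tensor products of
$f$--morphisms commute with $r$, and therefore with $\Phi$, $\beta$ and $\sigma$.

\subsection{Functoriality of Verma modules}\label{ss:fVerma}

We indicate the Lie bialgebra by a superscript.

\begin{lemma}
There are $f$--morphisms $f_-:M_-^\a\to M_-^\b$ and
$f_+:(\Mv)^\a\to(\Mv)^\b$, with $f_-=U(f)$ and $\eps\circ f_+=\eps$, such that
every $f$--morphism $\varphi:V\to W$ satisfies
\begin{equation}\label{eq:kappa}
(f_+\ten\varphi)\circ\kappa_V=\kappa_W\circ\varphi\qquad\text{and}\qquad
(f_+\ten\varphi)\circ\psi_w=\psi_{\varphi(w)}\circ f_-.
\end{equation}
\end{lemma}

\begin{proof}
By the PBW theorem, $M_-^\a=\Ind_{\b^*}^{\g_f}\sfk$ and
$M_+^\b=\Ind_\a^{\g_f}\sfk$ as $\g_f$--modules. The generator of $M_-^\b$ is
killed by $\b^*$, and that of $M_+^\a$ by $\a$. Hence
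\[f_-=U(f):M_-^\a\to M_-^\b\qquad\text{and}\qquad
\tau=U(f^t):M_+^\b\to M_+^\a\]
are $\g_f$--equivariant. Set $f_+(\xi)=\xi\circ\tau$. This has components
$f^{\ten n}\xi_n$, so $f_+$ is well defined and continuous. It is
$\g_f$--equivariant because $\tau$ is.

The first identity in \eqref{eq:kappa} says that
$\varphi(f^t(z)w)=z\varphi(w)$ for $z\in U\b^*$, which holds by equivariance.
The two sides of the second are $\a$--linear, and agree on $1_-$ by the first.
\end{proof}

\subsection{Functoriality of quantisation}\label{ss:funct}

\begin{proposition}
The map $f_\hbar=f_-:\Uh\a\to\Uh\b$ is a morphism of Hopf algebras. If
$\varphi:V\to W$ and $\varphi':V'\to W'$ are $f$--morphisms, then
\begin{enumerate}
\item[(i)] $(\varphi\ten\varphi')\circ J^\a_{V,V'}=
J^\b_{W,W'}\circ(\varphi\ten\varphi')$,
\item[(ii)] $\varphi$ is an $f_\hbar$--morphism $\F_\a(V)\to\F_\b(W)$.
\end{enumerate}
\end{proposition}

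\begin{proof}
Since $\eps f_+=\eps$, formula \eqref{eq:J} gives
\[(\varphi\ten\varphi')J^\a_{V,V'}=(\eps\ten\eps\ten\id)
(f_+\ten f_+\ten\varphi\ten\varphi')\,\sigma\,(\kappa_V\ten\kappa_{V'}).\]
Moving the $f$--morphisms past $\sigma$ and using \eqref{eq:kappa} proves (i).
In the same way, \eqref{eq:rho} gives
\[\varphi\,\rho_V(x\ten w)=(\eps\ten\eps\ten\id)\,\Phi^{-1}\,
(\id\ten\psi_{\varphi(w)})\,(f_+\ten f_-)\,\kappa_{M_-}(x)
=\rho_W\big(f_-(x)\ten\varphi(w)\big).\]
The equation $(f_-\ten\varphi)\rho_V^*=\rho_W^*\varphi$ follows from
\eqref{eq:rho*}, from (i), and from $f_-(1_-)=1_-$. This proves (ii).
Finally, taking $\varphi$ and $\varphi'$ to be $f_-$ or $\id_\sfK$ shows that
$f_-$ preserves the product, counit and coproduct.
\end{proof}

The assignment $f\mapsto f_\hbar$ is the quantisation functor of
\cite[Thm.~1.2]{EK2}, since symmetrisation identifies $U(f)$ with $S(f)$.

\section{Restriction functors}\label{s:res}

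Let now $(i,p):\a\into\b$ be a split embedding. We drop the subscripts $\a,\b$
from $\Res$, $\Res^\hbar$ and $v$ when no confusion can arise.

\subsection{Restriction and $f$--morphisms}\label{ss:formal}

\begin{lemma}
An $i$--morphism $X\to W$ is a morphism $X\to\Res W$, and a $p$--morphism
$W\to X$ is a morphism $\Res W\to X$. The same holds for $i_\hbar$, $p_\hbar$
and $\Res^\hbar$.
\end{lemma}

\begin{proof}
In each case, one of the two required equations is part of Definition
\ref{ss:fmor}. For the other, compose the coaction equation of an $i$--morphism
with $p\ten\id$, or precompose the action equation of a $p$--morphism with
$i\ten\id$, and use $p\circ i=\id$.
\end{proof}

\subsection{The coinduced module}\label{ss:C}

Set
\[j=i\oplus p^t:\g_\a\to\g_\b,\qquad\m_+=\Ker(i^t)\subset\b^*,\qquad
\p_-=\b\oplus p^t(\a^*).\]
Then $\Res$ is the pullback by $j$, $j(\g_\a)\subset\p_-$, and
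$\g_\b=\m_+\oplus\p_-$. The graph $\g_i$ consists of the pairs $(X,j(X)+y)$
with $X\in\g_\a$ and $y\in\m_+$, and $\g_p$ projects onto $\p_-\subset\g_\b$.
By Lemma \ref{ss:graph}, $\p_-$ is therefore a subalgebra, and $\m_+$ is a
subalgebra normalised by $j(\g_\a)$. Moreover,
\begin{itemize}
\item an $i$--morphism $X\to W$ is the same as a morphism $X\to\Res W$ whose
image is killed by $\m_+$,
\item a $p$--morphism $W\to\sfK$ is the same as a map which vanishes on $\p_-W$.
\end{itemize}

Let $L_+=\Ind_{\p_-}^{\g_\b}\sfk$. By the PBW theorem, it is the quotient of
$M_+$ by $U\b^*\cdot p^t(\a^*)1_+$, and it is free over $U\m_+$ on the image $1$
of $1_+$. Define
\[C=C_{\a,\b}=\{\xi\in\Mv\ |\ \xi\text{ factors through }L_+\}.\]
This is a closed $\g_\b$--submodule of $\Mv$, hence a Drinfeld--Yetter module.
The space $C\ten V$ consists of the regular maps $M_+\to V$ which factor through
$L_+$. Indeed, for discrete $V$ one expands in a basis of $V$, and the general
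case follows by taking the limit over the discrete quotients of $V$.

\begin{lemma}\hfill
\begin{enumerate}
\item[(i)] $\eps:C\to\sfK$ is a $p$--morphism.
\item[(ii)] For $V\in\DY_\b^\Phi$ and $w\in V$, there is a unique
$\m_+$--invariant vector $\eta_V(w)\in C\ten V$ such that
$(\eps\ten\id)\eta_V(w)=w$.
\item[(iii)] $\eta_V:\Res V\to C\ten V$ is an $i$--morphism, which is natural
in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) holds because $\p_-$ kills $1\in L_+$.

(ii) An invariant vector is an $\m_+$--equivariant map $L_+\to V$, so the only
candidate is the map $z1\mapsto zw$, $z\in U\m_+$. We must check that it is
regular. Let $e$ be the Hopf algebra endomorphism of $U\b^*$ induced by
$(i\circ p)^t$, and let $\Pi(z)=z_{(1)}\,S(e(z_{(2)}))$ be Radford's projection
\cite{Rad}, in Sweedler notation. The map $e$ kills $\m_+$ and fixes
$p^t(\a^*)$. Hence, if $z'\in U\m_+$ and $z''\in U(p^t\a^*)$, then $\Pi(z'z'')$
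is $z'$ times the counit of $z''$. It follows that $\Pi(z)\in U\m_+$ and
$z1=\Pi(z)1$, for every $z\in U\b^*$. Therefore
\[\eta_V(w)(y_1\cdots y_n1_+)=\Pi(y_1\cdots y_n)\,w=
\sum(-1)^l\,y_{s_1}\cdots y_{s_k}\,e(y_{t_l})\cdots e(y_{t_1})\,w,\]
where the sum runs over the partitions of $\{1,\dots,n\}$ into two increasing
sequences $s$ and $t$. Each term is obtained from the $n$--fold coaction on $w$
by permuting the factors, and applying $i\circ p$ to some of them. Thus
$\eta_V(w)$ is regular, and depends continuously on $w$.

(iii) Let $X\in\g_\a$. The vector $j(X)\eta_V(w)$ is $\m_+$--invariant, because
$j(X)$ normalises $\m_+$. Its image under $\eps\ten\id$ is $j(X)w$, because
$j(X)\in\p_-$. By uniqueness, it equals $\eta_V(j(X)w)$, so $\eta_V$ is an
$i$--morphism. Naturality also follows from uniqueness.
\end{proof}

\subsection{The natural transformation $v_{\a,\b}$}\label{ss:v}

The following is the main step.

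\begin{proposition}
The maps
\begin{equation}\label{eq:v}
v_V=(\eps\ten\id)\circ(J^\b_{C,V})^{-1}\circ\eta_V
\end{equation}
define a natural isomorphism $v=v_{\a,\b}:\F_\a\circ\Res\to\Res^\hbar\circ\F_\b$.
\end{proposition}

\begin{proof}
By Lemma \ref{ss:C} and Proposition \ref{ss:funct}, $\eta_V$ is an
$i_\hbar$--morphism $\F_\a(\Res V)\to\F_\b(C\ten V)$, and $\eps$ is a
$p_\hbar$--morphism $\F_\b(C)\to\sfK$. By Lemma \ref{ss:formal}, and since
$\Res^\hbar$ is a strict tensor functor, each arrow in
\[\F_\a(\Res V)\xrightarrow{\ \eta_V\ }\Res^\hbar\F_\b(C\ten V)
\xrightarrow{(J^\b)^{-1}}\Res^\hbar\F_\b(C)\ten\Res^\hbar\F_\b(V)
\xrightarrow{\eps\ten\id}\Res^\hbar\F_\b(V)\]
is a morphism of Drinfeld--Yetter modules over $\Uh\a$. Each is natural in $V$.
Modulo $\hbar$ the composition is $(\eps\ten\id)\circ\eta_V=\id$, so it is
invertible.
\end{proof}

Since $J^\b$ is trivial when one argument is $\sfK$, we have $v_\sfK=\id$. For
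the identity embedding $C=\sfK$, and therefore $v_{\b,\b}=\id$.

\subsection{Proof of Theorems \ref{th:A} and \ref{th:B}}\label{ss:transport}

All our functors leave underlying $\sfK$--modules and maps unchanged. We may
therefore define
\begin{align}
J_{\a,\b}&=v_{V\ten W}^{-1}\circ J^\b_{V,W}\circ(v_V\ten v_W)\circ
(J^\a_{\Res V,\Res W})^{-1},\label{eq:Jab}\\
u_{\a,\b,\c}&=v_{\a,\c}^{-1}\circ v_{\b,\c}\circ v_{\a,\b}.\label{eq:u}
\end{align}
By Proposition \ref{ss:v}, these are natural isomorphisms
\[\F_\a(\Res V\ten\Res W)\to\F_\a\Res(V\ten W)\qquad\text{and}\qquad
\F_\a\Res_{\a,\b}\Res_{\b,\c}V\to\F_\a\Res_{\a,\c}V.\]
Since $\F_\a$ is fully faithful, they are natural isomorphisms in $\DY_\a^\Phi$.
It remains to check the following properties.

\smallskip
\noindent\emph{$J_{\a,\b}$ is a tensor structure.}
Write $\Phi_\a$ and $\Phi_\b$ for the two associativity constraints. The product
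$J_{\a,\b}J^\a$ is the transport of $J^\b$ along $v$. Since $v$ commutes with
$\Phi_\b$, this product satisfies \eqref{eq:twist} for $\Phi_\b$. By the
naturality of $J^\a$, that equation can be written as
\[\Phi_\b\,(J_{\a,\b})_{12,3}(J_{\a,\b})_{1,2}\cdot J^\a_{12,3}J^\a_{1,2}
=(J_{\a,\b})_{1,23}(J_{\a,\b})_{2,3}\cdot J^\a_{1,23}J^\a_{2,3}.\]
Using \eqref{eq:twist} for $J^\a$ and cancelling, we obtain the required identity
\[\Phi_\b\,(J_{\a,\b})_{12,3}(J_{\a,\b})_{1,2}
=(J_{\a,\b})_{1,23}(J_{\a,\b})_{2,3}\,\Phi_\a.\]
The unit axioms follow from $v_\sfK=\id$.

\smallskip
\noindent\emph{$v_{\a,\b}$ and $u_{\a,\b,\c}$ preserve tensor structures.}
For $v_{\a,\b}$, this is \eqref{eq:Jab}. By \eqref{eq:u}, $\F_\a(u_{\a,\b,\c})$
is then a composition of isomorphisms of tensor functors. Since $\F_\a$ is a
faithful tensor functor, $u_{\a,\b,\c}$ is one too.

\smallskip
\noindent\emph{Coherence.}
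Equation \eqref{eq:prism} is a restatement of \eqref{eq:u}. By naturality,
$v_{\a,\b}$ commutes with the morphism $u_{\b,\c,\d}$ of $\DY_\b^\Phi$. Hence
\[u_{\a,\b,\d}\,u_{\b,\c,\d}
=v_{\a,\d}^{-1}\,v_{\b,\d}\,u_{\b,\c,\d}\,v_{\a,\b}
=v_{\a,\d}^{-1}\,v_{\c,\d}\,v_{\b,\c}\,v_{\a,\b}
=u_{\a,\c,\d}\,u_{\a,\b,\c},\]
which is \eqref{eq:cocycle}. Finally, $v_{\b,\b}=\id$ implies that $J_{\b,\b}$,
$u_{\a,\a,\b}$ and $u_{\a,\b,\b}$ are identities. This proves both theorems.\qed

\subsection{Remarks}\label{ss:remarks}

(i) The $2$--functor we have constructed is isomorphic to that of \cite{ATL}.
Indeed, let $(J',u',v')$ be any data satisfying Theorems \ref{th:A} and
\ref{th:B}. The full faithfulness of $\F_\a$ shows that
$\gamma_{\a,\b}=v_{\a,\b}^{-1}\,v'_{\a,\b}$ is an isomorphism of tensor functors
$(\Res,J'_{\a,\b})\to(\Res,J_{\a,\b})$. By \eqref{eq:prism}, it satisfies
$\gamma_{\a,\c}\,u'_{\a,\b,\c}=u_{\a,\b,\c}\,\gamma_{\b,\c}\,\gamma_{\a,\b}$.

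(ii) Since underlying $\sfK$--modules are preserved throughout, both theorems
restrict to the full subcategories of modules $V_0\fml$ with $V_0$ discrete.

\section{Explicit formulae}\label{s:formulae}

In this section, we eliminate quantisation from \eqref{eq:Jab} and \eqref{eq:u}.
The resulting expressions are visibly morphisms in $\DY_\a^\Phi$, and are derived
without using that $\F_\a$ is full. Thus the fact that $\F_\b$ is an
equivalence is needed only to call the transformation in Theorem \ref{th:B} an
isomorphism.

\subsection{Other factorisations}\label{ss:other}

The module $C$ in \eqref{eq:v} can be replaced by others.

\begin{lemma}
Let $\theta:X\to Y\ten V$ be an $i$--morphism, and $\eps_Y:Y\to\sfK$ a
$p$--morphism, where $X\in\DY_\a^\Phi$ and $Y,V\in\DY_\b^\Phi$. Then
$\theta_0=(\eps_Y\ten\id)\circ\theta$ is a morphism $X\to\Res V$, and
\[v_V\circ\theta_0=(\eps_Y\ten\id)\circ(J^\b_{Y,V})^{-1}\circ\theta.\]
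\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{ss:formal}. Define $\chi:Y\to C$ by
$\chi(w)(z1)=\eps_Y(S(z)w)$, for $z\in U\g_\b$. This is well defined on $L_+$,
since $\eps_Y$ vanishes on $\p_-Y$. Its components are given by iterated
coactions, so it is regular, and continuous in $w$. It is
$\g_\b$--equivariant, and $\eps\circ\chi=\eps_Y$.

The image of $(\chi\ten\id)\circ\theta$ is killed by $\m_+$, so
$(\chi\ten\id)\circ\theta=\eta_V\circ\theta_0$ by Lemma \ref{ss:C}(ii).
Now apply $(\eps\ten\id)\circ(J^\b_{C,V})^{-1}$, and use the naturality of $J^\b$.
\end{proof}

We shall also use that, by Proposition \ref{ss:funct}(i), any two $p$--morphisms
$\eps_Y$, $\eps_{Y'}$ to $\sfK$ satisfy
\begin{equation}\label{eq:epsJ}
(\eps_Y\ten\eps_{Y'})\circ J^\b_{Y,Y'}=\eps_Y\ten\eps_{Y'}.
\end{equation}

\subsection{The tensor structure}

\begin{proposition}
On $\Res V\ten\Res W$, one has
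\[J_{\a,\b}=(\eps\ten\eps\ten\id)\circ\sigma\circ(\eta_V\ten\eta_W).\]
\end{proposition}

\begin{proof}
The right--hand side is $\theta_0$, for $Y=C\ten C$, $\eps_Y=\eps\ten\eps$ and
$\theta=\sigma\circ(\eta_V\ten\eta_W)$. By Lemma \ref{ss:other} and Proposition
\ref{ss:funct}(i),
\[v_{V\ten W}\,\theta_0\,J^\a=(\eps\ten\eps\ten\id)\,
(J^\b_{C\ten C,V\ten W})^{-1}\,\sigma\,J^\b_{C\ten V,C\ten W}\,(\eta_V\ten\eta_W).\]
Since $\F_\b$ is a braided tensor functor, the product of the three middle
factors is
\[(J^\b_{C,C}\ten J^\b_{V,W})\,\big(\id\ten(\beta^\hbar_{C,V})^{-1}\ten\id\big)\,
(J^\b_{C,V}\ten J^\b_{C,W})^{-1}.\]
The factor $J^\b_{C,C}$ drops out by \eqref{eq:epsJ}. The map $\eps$ is
$\Uh\b$--invariant, being a $p_\hbar$--morphism to $\sfK$. By \eqref{eq:qbraid},
it follows that $(\eps\ten\id)(\beta^\hbar_{C,V})^{-1}=\id\ten\eps$. What remains
is $v_{V\ten W}\,\theta_0\,J^\a=J^\b_{V,W}\,(v_V\ten v_W)$, so
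$\theta_0=J_{\a,\b}$ by \eqref{eq:Jab}.
\end{proof}

This is the analogue, with invariants in place of coinvariants, of the twist in
\cite[Example 3]{Sev} and \cite[\S8.2]{ATL}. For $\a=0$ one has $C=\Mv$ and
$\eta=\kappa$, so $J_{0,\b}$ is the Etingof--Kazhdan twist $J^\b$.

\subsection{The isomorphism $u_{\a,\b,\c}$}

Consider a chain $\a\into\b\into\c$, and label the maps $i$, $p$, $\eta$ by the
embedding they belong to. Since $p_{\a,\c}\circ i_{\b,\c}=p_{\a,\b}$, the map
$(i_{\b,\c})_+$ of Lemma \ref{ss:fVerma} restricts to an $i_{\b,\c}$--morphism
$\iota:C_{\a,\b}\to C_{\a,\c}$, with $\eps\circ\iota=\eps$.

\begin{proposition}
For $V\in\DY_\c^\Phi$, the map $u_{\a,\b,\c}$ is the composition
\[V\xrightarrow{\eta_{\a,\b}}C_{\a,\b}\ten V
\xrightarrow{\iota\ten\eta_{\b,\c}}C_{\a,\c}\ten(C_{\b,\c}\ten V)
\xrightarrow{\Phi_\c^{-1}}(C_{\a,\c}\ten C_{\b,\c})\ten V
\xrightarrow{\eps\ten\eps\ten\id}V.\]
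\end{proposition}

\begin{proof}
The first three arrows compose to an $i_{\a,\c}$--morphism $\theta$, and both
maps $\eps$ are $p_{\a,\c}$--morphisms. The whole composition is therefore of
the form $\theta_0$. We have
\begin{align*}
v_{\a,\c}\,\theta_0
&=(\eps\ten\eps\ten\id)\,(J^\c_{12,3})^{-1}\,\Phi_\c^{-1}\,
(\iota\ten\eta_{\b,\c})\,\eta_{\a,\b}\\
&=(\eps\ten\eps\ten\id)\,(J^\c_{2,3})^{-1}\,(J^\c_{1,23})^{-1}\,
(\iota\ten\eta_{\b,\c})\,\eta_{\a,\b}\\
&=(\eps\ten\eps\ten\id)\,(J^\c_{2,3})^{-1}\,(\iota\ten\eta_{\b,\c})\,
(J^\b)^{-1}\,\eta_{\a,\b}
=v_{\b,\c}\,v_{\a,\b}.
\end{align*}
The first equality is Lemma \ref{ss:other}. The second follows from
\eqref{eq:twist} and \eqref{eq:epsJ}, the third from Proposition
\ref{ss:funct}(i), and the last from \eqref{eq:v}. Hence
$\theta_0=u_{\a,\b,\c}$ by \eqref{eq:u}.
\end{proof}

Appel and Toledano Laredo ask for a construction of $u_{\a,\b,\c}$ which avoids
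quantisation \cite[\S1.9]{ATL}. The formula above provides one for the tensor
structures $J_{\a,\b}$ of this paper, although our verification of its
properties does pass through quantisation.

\end{document}
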